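# Adelic index cocycles and Riemann–Roch in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osipov related the Riemann–Roch theorem on a smooth projective surface to a central extension of the adelic group $GL_n$. We extend his theorems to projective schemes of any dimension, with any singularities, over any field, and strengthen them from identities of numbers to identities of cohomology classes. The local terms are given by an explicit integer cocycle built from the relative position of $d+1$ lattices. We also obtain a purely local formula for $\chi(E)-\operatorname{rk}(E)\chi(\mathcal O_X)$ that is exact in positive characteristic.

## 1. Results

### Previous work

Let $X$ be a smooth projective surface over a field $k$, and let $E$ be a vector bundle of rank $n$. Osipov [O2] studies a central extension of $GL_n(\mathbb A_X)$ by $\mathbb Z$ with compatible splittings over three subgroups. The product of the lifted transition matrices of $E$ is an integer $f_E$. His main theorems state that

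$$f_E=\chi(E)-n\chi(\mathcal O_X)-2\operatorname{ch}_2(E),\qquad f_E=-\tfrac12K\cdot c_1(E)-\operatorname{ch}_2(E), \tag{1}$$

the second for perfect $k$. To my knowledge, this is the best previous result of its kind. The related work [Bu, CPT, O1, CF] also concerns dimension two.

In arbitrary dimension, Parshin [P] expresses Chern numbers as sums of residues. In characteristic $p$ this gives them only modulo $p$; see the introduction of [O1]. Braunling, Groechenig and Wolfson [BGW] relate higher central extensions to boundary maps in $K$-theory and prove reciprocity laws. Kim [Ki] proves adelic descent for $K$-theory, which is a basic input here.

### Adelic cocycles

Let $X$ be a connected projective scheme of dimension $d\ge1$ over any field $k$. Put $[d]=\{0,\dots,d\}$. For $\emptyset\ne I\subset[d]$, let $A_I$ be the ring of Beilinson adeles on chains of points whose closures have the **dimensions** in $I$. Thus $A_{\{i\}}=\prod_{\dim x=i}\widehat{\mathcal O}_x$, and $A_{[d]}$ is the full adele ring. Put $G_I=GL(A_I)=\bigcup_nGL_n(A_I)$.

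Let $B_*(G)$ be the normalized integral bar complex with $B_0$ removed. Define

$$T_q(X)=\bigoplus_I B_{q+|I|-1}(G_I),\qquad (Dz)_I=\partial z_I-(-1)^q\sum_a(-1)^az_{I\setminus i_a},$$

where $I=\{i_0<i_1<\cdots\}$ and $z_\emptyset=0$. This complex computes the homotopy limit of the $B_*(G_I)$.

An *adelic class* with coefficients in $M$ is an element of $H^0\operatorname{Hom}(T(X),M)$. It is represented by an *adelic cocycle*: a family of normalized $(|I|-1)$-cochains $c_I$ on $G_I$, zero for $|I|=1$, such that

$$\delta c_I+\sum_{i\notin I}(-1)^{\#\{a\in I:\,a<i\}}\,c_{I\cup i}|_{G_I}=0. \tag{2}$$

For $d=2$ this amounts to a central extension with three compatible splittings (§8).

Put $H(X)=H_0(T(X))\otimes\mathbb Q$. If $M$ is a $\mathbb Q$-vector space, a class is a linear map $H(X)\to M$, and we call it *rational*. We use two kinds of $0$-cycles of $T(X)$.

* A *top cycle* is a $d$-cycle of the group $G_{[d]}$.
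* For a vector bundle $E$ of rank $n$, choose frames $e_i:A_{\{i\}}^n\xrightarrow{\sim}\prod_{\dim x=i}\widehat E_x$. Put $g_{ij}=e_i^{-1}e_j\in GL_n(A_{\{i,j\}})$. The chains $[g_{i_0i_1}|g_{i_1i_2}|\cdots]$ form a cycle $z_E$.

Let $\beta(g)=g\otimes1_2$, which is $g\oplus g$ with the coordinates interleaved. A class $c$ is *additive* if $c\circ\beta=2c$ on cycles. It has *weight $j$* if $c\circ\operatorname{Sym}^2-c\circ\Lambda^2=2^jc$ on the cycles coming from each $GL_n$.

For a closed subscheme $Y\subset X$, restriction gives a chain map $T(X)\to T(Y)$ sending $z_E$ to $z_{E|_Y}$. We use it to regard classes on $Y$ as classes on $X$.

### The local cocycle

Let $F$ be a field with a surjective valuation $v:F^*\to\Gamma$, valuation ring $R$ and maximal ideal $\mathfrak m$. A *lattice* is the $R$-span of a basis of $F^n$. Given lattices $L_0,\dots,L_r$ and $w\in\Gamma^{r+1}$, choose $a_i$ with $v(a_i)=w_i$ and put $L(w)=\sum_i a_i^{-1}L_i$. This is again a lattice. For $S\subset[r]$, let $U_S$ be the image of $\sum_{i\in S}a_i^{-1}L_i$ in $L(w)/\mathfrak mL(w)$. Define

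$$m(w)=\sum_{S\subset[r]}(-1)^{|S|-1}\dim U_S .$$

This depends only on $w$ modulo the diagonal copy of $\Gamma$.

Now let $F=k_F((t_1))\cdots((t_d))$, with its rank $d$ valuation sending $t_i$ to the $i$-th basis vector of $\Gamma=\mathbb Z^d$. The order is lexicographic, with the last coordinate dominant. Taking $L_i=g_1\cdots g_iR^n$, set

$$\iota_F(g_1,\dots,g_d)=\sum_{w\in\Gamma^{d+1}/\Gamma}m(w)\prod_{i=1}^d(w_i-w_{i-1})_i\ \in\mathbb Z, \tag{3}$$

where $(\cdot)_i$ is the $i$-th coordinate.

If $X$ is integral, the factor of $A_{[d]}$ at a complete flag $\xi$ is a finite product of such fields, with $k_F/k$ finite [Y1, Thm. 3.3.2]. We write $F\mid\xi$ for these fields.

### Main theorem

**Theorem.** *Let $X$ be a connected projective scheme of dimension $d\geq 1$ over any field $k$.*

**(A) Index class.** *There is a canonical additive adelic class $\varepsilon_X$ with coefficients in $\mathbb Z$ such that, for every vector bundle $E$ of rank $n$,*
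$$\varepsilon_X(z_E)=\chi(E)-n\chi(\mathcal O_X).$$

**(B) Explicit local terms.** *Formula (3) is a finite sum and defines a $d$-cocycle on $GL(F)$. If $X$ is integral and $z$ is a top cycle with images $z_F$, then*
$$\varepsilon_X(z)=\sum_\xi\Big(\sum_{F\mid\xi}[k_F:k]\,\iota_F(z_F)\Big), \tag{4}$$
*and only finitely many flags contribute.*

**(C) Classification.** *There is an isomorphism*
$$H(X)/(\beta-2)H(X)\xrightarrow{\ \sim\ }\widetilde K_0(X)_{\mathbb Q},\qquad z_E\mapsto[E]-n,$$
*where $\widetilde K_0$ is the kernel of the rank. In particular, an additive rational class is determined by its values on the $z_E$.*

**(D) Riemann–Roch for classes.** *On an integral projective $Y$ of dimension $j\ge1$, the local sum in (4) extends uniquely from top cycles to an additive rational class $\rho_Y$ of weight $j$. It satisfies $\rho_Y(z_E)=\int_Y\operatorname{ch}_j(E)$. If $\sum a_Y[Y]$ represents the Todd class $\operatorname{Td}(X)\in CH_*(X)_{\mathbb Q}$, then, as rational classes,*
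$$\varepsilon_X=\sum_{\dim Y\ge1}a_Y\,\rho_Y. \tag{5}$$

**(E) Purely local decomposition.** *Take coefficients in $k$ if $\operatorname{char}k=0$, and in $W(k)\otimes\mathbb Q$ if $\operatorname{char}k=p$. On each $GL_n$, the class $\rho_Y$ is represented by a cocycle whose only nonzero component is $\frac1{j!}\sum_\xi\operatorname{res}_\xi N_j$. Here $N_j$ is a differential form, respectively a de Rham–Witt form, on $GL_n^j$ depending only on $j$, $n$ and the characteristic. Consequently*
$$\chi(E)-n\chi(\mathcal O_X)=\sum_{j\ge1}\ \sum_{\dim Y=j}\frac{a_Y}{j!}\sum_{\xi\text{ on }Y}\operatorname{res}_\xi N_j(g_{01},\dots,g_{j-1,j}). \tag{6}$$
*The sum over complete flags $\xi$ is finite in characteristic $0$. In characteristic $p$ it is finite in each $W_\ell(k)$.*

For smooth surfaces, (5) gives both formulas (1) over every field and on all adelic cycles. An identity on all cycles is a stronger statement than one on the $z_E$ (§8). Unlike the decomposition in [O2, Remark 10], formula (6) involves no globally defined splittings.

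Part (A) follows quickly from Kim's theorem, and the main content lies in (B)–(E). The classical Riemann–Roch theorem is an input to (D); I do not claim a new proof of it or of Noether's formula. In characteristic $0$, the numerical formula (6) is of Parshin's type, and the new assertion there is the identity of classes.

The alternating sum $m(w)$ is modelled on Crapo's beta invariant [Cr]. Goncharov [Go] gives explicit Chern cocycles on generic configurations of flags. Formula (3) needs no genericity and is strictly additive.

## 2. Relative position of several lattices

The function $m$ is $GL_n(F)$-invariant, symmetric in the pairs $(L_i,w_i)$, and additive for direct sums of tuples of lattices. Replacing $L_i$ by $\lambda L_i$ translates it by $v(\lambda)$ in the variable $w_i$. We also use the following observation.

$(*)$ If $[r]=S_1\sqcup S_2$ with both parts nonempty and $U_{S_1}\cap U_{S_2}=0$, then $m(w)=0$.

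Indeed, $\dim U_S=\dim U_{S\cap S_1}+\dim U_{S\cap S_2}$, and each summand has alternating sum zero. In particular, $m(w)=0$ if $r\geq1$ and some $U_{\{i\}}$ vanishes.

**Lemma 1.**

(a) *The function $m$ has finite support in $\Gamma^{r+1}/\Gamma$. Extending the valued field extends $m$ by zero.*

(b) *For $r\ge1$ and $w'\in\Gamma^r$, we have $\sum_{\gamma\in\Gamma}m_{L_0,\dots,L_r}(w',\gamma)=m_{L_0,\dots,L_{r-1}}(w')$.*

*Proof.* (a) Choose bases $C_i$ of $L_i$. The reductions of the vectors $a_i^{-1}b$, for $b\in C_i$, span $L(w)/\mathfrak mL(w)$. An $n$-element subset $C\subset\bigsqcup C_i$ gives a basis of this space exactly when
$$v(\det C)-\sum_i|C\cap C_i|\,w_i$$
is minimal. Fix such a $C$. Join $i\neq j$ by an edge if the reduction of some element of $C_i$ has a nonzero coordinate at an element of $C\cap C_j$. Exchanging these two elements gives another minimizing set $C'$, so
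$$w_i-w_j=v(\det C')-v(\det C).$$

If $m(w)\ne0$, the graph is connected by $(*)$. This leaves finitely many possibilities for $w$ modulo $\Gamma$. After a field extension, the same argument shows that the differences $w_i-w_j$ lie in the original value group. For $w$ with entries in that group, the dimensions of the $U_S$ are unchanged.

(b) Put $M=L(w')$ and $\bar M=M/\mathfrak mM$. For $S\subset[r-1]$, let $W_S\subset\bar M$ be the subspaces that define $m(w')$. By elementary divisors over a valuation ring, $M$ has a basis $b_1,\dots,b_n$ such that $L_r=\bigoplus_l R\lambda_lb_l$. Let $\bar M_{\le\gamma}$ be the span of the $\bar b_l$ with $v(\lambda_l)\le\gamma$, and define $\bar M_{<\gamma}$ similarly.

For $w=(w',\gamma)$, the map $\bar M\to L(w)/\mathfrak mL(w)$ has kernel $\bar M_{<\gamma}$. It sends $W_S$ onto $U_S$, and the preimage of $U_{\{r\}}$ is $\bar M_{\le\gamma}$. Hence
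$$\dim U_{S\cup r}-\dim U_S=\dim U_{\{r\}}-\dim\operatorname{gr}_\gamma W_S,$$
where $\operatorname{gr}_\gamma W=(W\cap\bar M_{\le\gamma})/(W\cap\bar M_{<\gamma})$. Pair $S$ with $S\cup r$ in the definition of $m$. The terms $\dim U_{\{r\}}$ cancel, leaving
$$m(w',\gamma)=\sum_{S\subset[r-1]}(-1)^{|S|-1}\dim\operatorname{gr}_\gamma W_S.$$
Summing over $\gamma$ proves (b). ∎

If $L_i=L_j$, then $(*)$ forces $w_i=w_j$ on the support of $m$. Together with Lemma 1, this shows that
$$[g_1|\cdots|g_r]\longmapsto\sum_w m(w)\,[w_1-w_0|\cdots|w_r-w_{r-1}]$$
is a chain map $B_*(GL_n(F))\to B_*(\Gamma)$. For $n=1$ it is induced by $v$. It takes block sums to sums, so it is compatible with stabilization.

Formula (3) is the pullback under this map of the cup product of the $d$ coordinate functions on $\mathbb Z^d$. Thus $\iota_F$ is an additive integer cocycle on $GL(F)$. It takes the value $1$ on the cycle
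$$\sigma_F=\sum_{\pi\in S_d}\operatorname{sgn}(\pi)\,[t_{\pi(1)}|\cdots|t_{\pi(d)}].$$

Write $F=F'((t))$ with $t=t_d$, and put $O=F'[[t]]$. For a cycle $z$ of $GL_n(F')$, let $z*\lambda$ be its shuffle product with the $1$-cycle $[\lambda1_n]$.

**Lemma 2.** *The cocycle $\iota_F$ vanishes on $GL_n(O)$. If $d\ge2$ and $z$ is a $(d-1)$-cycle of $GL_n(F')$, then $\iota_F(z*t^a)=a\,\iota_{F'}(z)$.*

*Proof.* Suppose $OL_i=O^n$ for all $i$. If $(w_j)_d<(w_i)_d$, then
$$a_j^{-1}L_j\subset tO\,a_i^{-1}L_i\subset\mathfrak mL(w),$$
so $m(w)=0$. Hence the last factor in (3) vanishes on the support of $m$. This proves the first assertion.

After rescaling the lattices, the same argument kills every term of $z*t^a$ in which $t^a$ is not last. In the remaining terms $L_d=t^aL_{d-1}$, so $w_d-w_{d-1}=a\,v(t)$ on the support. Now apply both parts of Lemma 1. ∎

## 3. Adeles and K-theory

We use the following standard facts [Be; Hu; Y2, §1]. The adele functors $A_I(-)$ on quasi-coherent sheaves are exact, and are given by pullback along compatible flat maps $\operatorname{Spec}A_I\to X$. A finite partition of the set of chains splits $A_I$ as a product. For $\emptyset\neq J\subset[i-1]$ and coherent $\mathcal F$,

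$$A_{J\cup i}(\mathcal F)=\prod_{\dim x=i}\varprojlim_s A_J(\mathcal F_x/\mathfrak m_x^s\mathcal F_x). \tag{7}$$

Let $K$ be nonconnective $K$-theory. Write $K(A_J\text{ on }Z)$ for $K$-theory with supports in the preimage of a closed set $Z\subset X$. For $J=\emptyset$ this means $K(X\text{ on }Z)$. The next lemma is a form of Kim's localization sequence [Ki, §3.1].

**Lemma 3.** *If $\dim Z\le i$ and $J\subset[i-1]$, there is a fibre sequence, natural in $J$ and $Z$,*
$$\operatorname*{colim}_{Z'\subset Z,\ \dim Z'<i}K(A_J\text{ on }Z')\to K(A_J\text{ on }Z)\to K(A_{J\cup i}\text{ on }Z).$$

*Proof.* Let $S$ be the semilocal scheme of $X$ at the $i$-dimensional points of $Z$. By localization, excision and continuity [TT], the cofibre of the first map is $K(\operatorname{Spec}A_J\times_XS\text{ on }Z)$.

Only the factor of $A_{J\cup i}$ belonging to these points meets the preimage of $Z$. The spectrum of this factor maps to $\operatorname{Spec}A_J\times_XS$. Both schemes are flat over $S$. By (7), or directly if $J=\emptyset$, the map is an isomorphism modulo each power of the radical of $\mathcal O(S)$. It therefore induces an equivalence on perfect complexes supported on $Z$ [TT, 2.6.3]. ∎

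Taking fibres successively in the directions $d,d-1,\dots,0$ gives Kim's descent theorem:

$$K(X)\simeq\operatorname*{holim}_{I\neq\emptyset}K(A_I). \tag{8}$$

The subdiagram concentrated at $[d]$ then gives a map $\tau:K_d(A_{[d]})\to K_0(X)$.

For a complete flag $\xi=(x_0,\dots,x_d)$, let $R_i$ be the factor of $A_{[i]}$ at $(x_0,\dots,x_i)$. Thus $R_0=\widehat{\mathcal O}_{x_0}$, and $R_i$ is the $\mathfrak m_{x_i}$-adic completion of $R_{i-1}\otimes_{\mathcal O_X}\mathcal O_{x_i}$. These are complete semilocal Noetherian rings. For a $d$-dimensional local field $F$, let $\partial_F:K_d(F)\to K_0(k_F)=\mathbb Z$ be the iterated boundary map.

From now on, unspecified signs depend only on the dimension.

**Lemma 4.** *Let $X$ be integral and $y\in K_d(A_{[d]})$.*

(a) *If $y$ comes from $K_d(A_I)$ for some $I\ne[d]$, then $\tau(y)=0$.*

(b) *We have $\tau(y)=\pm\sum_\xi y_\xi$, a finite sum. Here $y_\xi\in K_0(X\text{ on }x_0)$ depends additively, and only, on the $\xi$-component of $y$.*

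(c) *We have $\chi(y_\xi)=\pm\sum_{F\mid\xi}[k_F:k]\,\partial_F(y_F)$.*

*Proof.* (a) We may assume $|I|=d$. Then $\tau$ factors through the limit of the subdiagram on $\{I,[d]\}$. This limit is a shift of the cofibre of $K(A_I)\to K(A_{[d]})$.

(b) Write $K^{\le i}$ for the colimit over supports of dimension at most $i$. The diagram $K^{\le i}(A_I)$ vanishes unless $I\subset[i]$. Its vertex $[i]$ gives a map $\tau_i:K_i^{\le i}(A_{[i]})\to K_0(X)$. By Lemma 3, its subdiagram on $\{[i-1],[i]\}$ has limit $\Sigma^{1-i}K^{\le i-1}(A_{[i-1]})$. Hence $\tau_i=\pm\tau_{i-1}\partial_i$, where $\partial_i$ is the boundary map of Lemma 3. So $\tau=\pm\tau_0\partial_1\cdots\partial_d$, and $\tau_0$ is the natural map $\bigoplus_{x_0}K_0(X\text{ on }x_0)\to K_0(X)$.

Distinct $i$-dimensional subvarieties have disjoint preimages in $\operatorname{Spec}A_{[i]}$. Therefore
$$K^{\le i}(A_{[i]})=\bigoplus_{\dim x=i}K(A_{[i]}\text{ on }\bar x).$$
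The map $\partial_i$ sends an element of the summand $x_i$ into finitely many summands $x_{i-1}\in\bar x_i$. Expanding $\partial_1\cdots\partial_d\,y$ gives a finite sum $\sum y_\xi$.

The projections $A_{[i]}\to R_i$ show that $y_\xi$ is the iterated boundary of the $\xi$-component of $y$ for the localization sequences
$$K(R_{i-1}\text{ on }\bar x_{i-1})\to K(R_{i-1}\text{ on }\bar x_i)\to K(R_i\text{ on }\bar x_i).$$

(c) Map these sequences to the corresponding ones for coherent sheaves. By dévissage, the outer terms become sums of $K$-theories of residue fields. The boundary maps become those of the components of the preimage of $\bar x_i$ in $\operatorname{Spec}R_{i-1}$. These components are spectra of one-dimensional complete local domains.

For such a domain, the boundary map is that of its normalization, a complete discrete valuation ring, followed by the transfer of residue fields. Transfers commute with boundary maps for finite extensions of complete discretely valued fields [W, Ch. V]. Moving all transfers to the end gives (c). ∎

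## 4. Proof of (A) and (C)

For a commutative ring $A$ there is a natural map
$$u:\Sigma^\infty BGL(A)\to\tau_{\ge1}K(A)\to K(A),$$
given on $BGL_n(A)$ by $P\mapsto[P]-n$. Up to homotopies natural in $A$, it takes block sums to sums and is invariant under conjugation by $GL_n(\mathbb Z)$. In particular, $u\beta\simeq2u$ naturally on each $BGL_n$.

By the plus construction and the Milnor–Moore theorem, $H_*(GL(A);\mathbb Q)$ is the free graded commutative algebra on $K_{>0}(A)_{\mathbb Q}$. The map $u$ is the projection onto the generators, and $\beta$ acts by $2^a$ on products of $a$ generators. So for $q>0$:

$(**)$ The map $u$ identifies the generalized $2$-eigenspace of $\beta$ on $H_q(GL(A);\mathbb Q)$ with $K_q(A)_{\mathbb Q}$. Every additive functional on this homology group factors through $u$.

**Proof of (A).** Put $\mathcal S=\operatorname{holim}_I\Sigma^\infty BG_I$. By (8), we have maps of spectra
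$$\mathcal S\xrightarrow{u}K(X)\xrightarrow{R\Gamma}K(k)\xrightarrow{\dim}H\mathbb Z .$$
The limit is finite, so $H\mathbb Z\wedge\mathcal S$ is represented by $T(X)$. This is a bounded below complex of free abelian groups. The $H\mathbb Z$-linear extension of the composite is therefore represented by a chain map $T(X)\to\mathbb Z$, unique up to homotopy. Let $\varepsilon_X$ be its class.

Since $H(X)=\pi_0(\mathcal S)\otimes\mathbb Q$, the map $u$ induces $\kappa:H(X)\to K_0(X)_{\mathbb Q}$, and $\varepsilon_X=\chi\circ\kappa$ on cycles. Every cycle comes from some $GL_n$. Hence $\kappa\beta=2\kappa$, and $\varepsilon_X$ is additive.

The matrices $g_{ij}$ define compatible maps $\Delta^I\to BGL_n(A_I)$, that is, a point of $\operatorname{holim}_IBGL_n(A_I)$. Its class in $\pi_0\mathcal S$ has Hurewicz image $z_E$. The frames identify this point with the compatible family of modules $A_I(E)$. Hence the class of $z_E$ is independent of the frames. Since (8) is induced by base change, $\kappa(z_E)=[E]-n$. This proves (A). ∎

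**Proof of (C).** Consider the map of diagrams
$$u:B_*(G_I)\otimes\mathbb Q\to P_I:=\tau_{\ge1}K(A_I)_{\mathbb Q}.$$
Filter both by the subdiagrams supported on $|I|\ge a$. The limits of the graded pieces are finite sums of shifts of single terms. So on each homology group of each stage of the source, $\beta$ satisfies a polynomial whose roots are powers of $2$. Passing to generalized $2$-eigenspaces therefore preserves the long exact sequences of the filtration.

By $(**)$ and the five lemma, $u$ maps the generalized $2$-eigenspace of $H(X)$ isomorphically onto $\pi_0\operatorname{holim}P_I$. Since $u\beta=2u$, the operator $\beta-2$ vanishes on this space. It is invertible on the other generalized eigenspaces. Thus
$$H(X)/(\beta-2)H(X)\cong\pi_0\operatorname{holim}P_I .$$

A limit of spectra without positive homotopy groups has no positive homotopy groups. Hence $\pi_1\operatorname{holim}\tau_{\le0}K(A_I)=0$. By (8), it follows that $\pi_0\operatorname{holim}P_I\to K_0(X)_{\mathbb Q}$ is injective.

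Its image vanishes in $K_0(A_{\{0\}})_{\mathbb Q}$, and so consists of elements of rank zero. The image contains every $[E]-n$. These elements span $\widetilde K_0(X)_{\mathbb Q}$ because $X$ is projective. ∎

For an additive rational functional $c$, either on $H(X)$ or on $H_q(GL(A);\mathbb Q)$, put
$$c^\Psi=c\circ\operatorname{Sym}^2-c\circ\Lambda^2 .$$
Since $c$ factors through $u$, it takes direct sums of representations to sums. The cross terms $g\otimes h$ in $\operatorname{Sym}^2(g\oplus h)$ and $\Lambda^2(g\oplus h)$ therefore cancel. Taking $h=1$ shows that $c^\Psi$ is compatible with stabilization, and taking $h=g$ shows that it is additive.

The Adams operation is $\psi^2[E]=[\operatorname{Sym}^2E]-[\Lambda^2E]$. Evaluating on the $z_E$ and applying (C) gives

$$\kappa^\Psi=\psi^2\circ\kappa. \tag{9}$$

## 5. Proof of (B), up to sign

**Proposition 5.** *On $H_d(GL(F);\mathbb Q)$ we have $\iota_F=\pm\,\partial_F\circ u$ and $\iota_F^\Psi=2^d\iota_F$.*

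*Proof.* All these functionals are additive, so they factor through $K_d(F)_{\mathbb Q}$. For $d=1$ it suffices to check the identities on $GL_1(F)$, where $\iota_F=v$.

Let $d\ge2$, and keep the notation of Lemma 2. The localization sequence for $O$ and the formula $\partial(x\cdot\{t\})=\pm x$ give
$$K_d(F)=\operatorname{im}K_d(O)+K_{d-1}(F')\cdot\{t\}.$$

For a $(d-1)$-cycle $z$ of $GL_n(F')$ we have $u(z*t)=\pm u(z)\cdot\{t\}$. To see this, on $BGL_n\times BGL_1$ write
$$P\otimes L-n=(P-n)(L-1)+(P-n)+n(L-1).$$
The last two terms factor through the projections, which kill $z\times[t]$.

It is therefore enough to check the identities on cycles of $GL_n(O)$ and on the cycles $z*t$. On the former, all the functionals vanish. On the latter, Lemma 2 gives
$$\iota_F(z*t)=\iota_{F'}(z),\qquad \iota_F^\Psi(z*t)=2\iota_{F'}^\Psi(z),$$
because $\operatorname{Sym}^2$ and $\Lambda^2$ send the scalar $t$ to $t^2$. Also $\partial_Fu(z*t)=\pm\partial_{F'}u(z)$. Induction finishes the proof. ∎

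For a top cycle, $\kappa(z)=\pm\tau(u z)$. Lemma 4 and Proposition 5 give

$$\varepsilon_X(z)=s_d\sum_\xi\sum_{F\mid\xi}[k_F:k]\,\iota_F(z_F), \tag{10}$$

with finitely many contributing flags. The sign $s_d$ is independent of $X$ and $k$. We show in §7 that $s_d=1$.

## 6. Proof of (D)

Let $Y$ be integral and projective of dimension $j\geq 1$. We use three classical facts.

1. $K_0(Y)_{\mathbb Q}=\bigoplus_{i=0}^jK^{(i)}$, where $\psi^2$ acts by $2^i$ on $K^{(i)}$. The summand $K^{(j)}$ is the $j$-th step of the rational $\gamma$-filtration [FL, III.3 and V.3].

2. Given finitely many closed subsets of $Y$, an element of the $j$-th step is represented by a bounded complex of vector bundles whose support meets each of them in codimension at least $j$ [FL, V.3.9]. Applied to $Y$ and its non-regular locus, this shows that $K^{(j)}$ lies in the span of the classes $[k(y)]$ of regular closed points.

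3. For every projective scheme $Z$ and $x\in K_0(Z)$, we have $\chi(x)=\deg(\operatorname{ch}(x)\cap\operatorname{Td}(Z))$. Also $\operatorname{Td}(Y)=[Y]+$ terms of lower dimension. This is the theorem of Baum, Fulton and MacPherson [F, §18.3].

Write $x^{(j)}$ for the component of $x$ in $K^{(j)}$, and define
$$\rho_Y(z)=\chi\big(\kappa(z)^{(j)}\big).$$
This class is additive, and it has weight $j$ by (9). Since $\operatorname{ch}_i\psi^2=2^i\operatorname{ch}_i$, fact 3 gives $\rho_Y(z_E)=\int_Y\operatorname{ch}_j(E)$.

*Values on top cycles.* Let $V\subset K_0(Y)_{\mathbb Q}$ be the span of the $\kappa(z)$ with $z$ a top cycle. By (9), $V$ is stable under $\psi^2$. By (10) and Proposition 5, $\chi\circ\psi^2=2^j\chi$ on $V$. Thus $\chi$ kills the components of weight $\neq j$ of every element of $V$. So $\rho_Y=\varepsilon_Y$ on top cycles.

*Uniqueness.* Let $y$ be a regular closed point with regular parameters $t_1,\dots,t_j$. The flag $x_i=\{t_{i+1}=\dots=t_j=0\}$ has a single local field $F$, with $k_F=k(y)$. Regard $\sigma_F$ as a top cycle $\sigma_y$, using the entry $1$ at all other flags.

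Since $K_0(Y\text{ on }y)=\mathbb Z[k(y)]$, Lemma 4(b) shows that $\kappa(\sigma_y)$ is a multiple of $[k(y)]$. By (10),

$$\kappa(\sigma_y)=s_j[k(y)],\qquad\rho_Y(\sigma_y)=s_j[k(y):k]. \tag{11}$$

By (C) and (9), an additive rational class of weight $j$ has the form $\varphi\circ\kappa$, where $\varphi$ vanishes on $K^{(i)}$ for $i\ne j$. Fact 2 and (11) now give:

$(\dagger)$ An additive rational class of weight $j$ on $Y$ is determined by its values on the cycles $\sigma_y$.

Finally, both sides of (5) are additive. They agree on every $z_E$, by (A) and fact 3. By (C) they are equal. This proves (D), once we know that $s_j=1$. ∎

## 7. Proof of (E), and the sign

Keep $Y$ as in §6. By (2), a normalized $j$-cocycle on $G_{[j]}$ that vanishes on every $G_I$ with $I\neq[j]$ is an adelic cocycle, with all other components zero.

### Characteristic zero

The de Rham differential extends to the adelic forms $A_I(\Omega^\bullet_{Y/k})$ [HY]. The residue of $f\,d\log t_1\wedge\dots\wedge d\log t_j$ on $F$ is the trace to $k$ of the constant term of $f$. Let $\operatorname{res}_\xi$ be the sum of these residues over $F\mid\xi$.

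The adelic residue theorem [Be; Y1; Y2, Thm. 0.1] says that $\operatorname{Res}=\sum_\xi\operatorname{res}_\xi$ is a finite sum on $A_{[j]}(\Omega^j_{Y/k})$, and that it vanishes on $A_I(\Omega^j_{Y/k})$ for $I\ne[j]$.

Let $P$ be the symmetric multilinear form with $P(a,\dots,a)=\operatorname{tr}(a^j)$. Extend it to matrix-valued forms using the wedge product. Put $h_i=g_1\cdots g_i$ and $\omega_i=dh_i\,h_i^{-1}$, with $\omega_0=0$. As in Chern–Weil theory and [P], set
$$N_j(g_1,\dots,g_j)=P(\omega_1-\omega_0,\dots,\omega_j-\omega_{j-1}).$$
This is an invariant form applied to the $j$-th cup power of the $1$-cocycle $g\mapsto dg\,g^{-1}$, so it is a cocycle. Hence $r_Y=\frac1{j!}\operatorname{Res}N_j$ is an adelic cocycle.

It is additive because the trace is additive. It has weight $j$ because, for the Lie algebra actions,
$$\operatorname{tr}\big((a|_{\operatorname{Sym}^2})^j\big)-\operatorname{tr}\big((a|_{\Lambda^2})^j\big)=2^j\operatorname{tr}(a^j).$$
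On $GL_1$ we have $N_j=d\log g_1\wedge\dots\wedge d\log g_j$, so $r_Y(\sigma_y)=[k(y):k]$. By (11) and $(\dagger)$, the class of $r_Y$ is $s_j\rho_Y$.

### The sign

Take $Y=\mathbb P^j_{\mathbb Q}$ with coordinates $T_0,\dots,T_j$, and $E=\mathcal O(1)$. At a point $x$ use the frame $T_{a(x)}$, where $a(x)$ is the least index of a coordinate not vanishing at $x$.

Along a flag, $a(x_0)\ge\dots\ge a(x_j)$, and the form $N_j$ vanishes unless all these inequalities are strict. That happens for exactly one flag, on which $a(x_i)=j-i$. There the functions $g_{i-1,i}=T_{j-i}/T_{j-i+1}$ form a system of local parameters $t_i$. Hence
$$r_Y(z_E)=1/j!=\rho_Y(z_E).$$
So $s_j=1$. This completes the proofs of (B) and (D) over every field, and of (E) in characteristic zero.

### Characteristic $p$

We use two further inputs.

* The functor $TR^\ell=THH^{C_{p^{\ell-1}}}$ is a localizing invariant that commutes with filtered colimits [BM]. For $\mathbb F_p$-algebras there are natural maps $\lambda:W_\ell\Omega_A^q\to TR^\ell_q(A)$, compatible in $\ell$ and bijective for $q=0$ [He]. The trace $K\to TR^\ell$ sends $\{a_1,\dots,a_q\}$ to $\pm\lambda(d\log[a_1]\cdots d\log[a_q])$, where $[a]$ is the Teichmüller lift [GH].

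* Vector bundles on smooth simplicial $\mathbb F_p$-schemes have functorial Chern classes in $H^i(-,W_\ell\Omega^i)$, compatible in $\ell$. They satisfy the Whitney formula and the splitting principle, and $c_1$ is given by $d\log[\,\cdot\,]$ [Gr].

*Residues.* The proofs of Lemma 3, of (8), and of Lemma 4(a),(b) use only that $K$ is localizing and commutes with filtered colimits. They therefore apply to $TR^\ell$. Define $\operatorname{Res}$, up to a sign fixed below, as the composite
$$W_\ell\Omega^j_{A_{[j]}}\xrightarrow{\lambda}TR^\ell_j(A_{[j]})\xrightarrow{\tau}TR_0^\ell(Y)\xrightarrow{R\Gamma}TR_0^\ell(k)=W_\ell(k).$$
It vanishes on forms coming from $A_I$ with $I\ne[j]$. It is a finite sum of terms $\operatorname{res}_\xi$, each depending only on the $\xi$-component of the form. All these maps are compatible in $\ell$.

By naturality of the trace and Lemma 4(c), we can choose the sign so that
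$$\operatorname{res}_\xi\big(d\log[t_1]\cdots d\log[t_j]\big)=[k(y):k]$$
at the flags used in (11).

*The form $N_j$.* Consider the sum of the $j$-th powers of the Chern roots of the universal bundle. It is a class in $H^j(BGL_{n,\mathbb F_p},W_\ell\Omega^j)$. The schemes $GL_n^q$ are affine, so this group is computed by the normalized complex of the groups $W_\ell\Omega^j(GL_n^\bullet)$.

The transition maps in $\ell$ between these complexes are surjective. By the Milnor sequence, one normalized cocycle $N_j\in W\Omega^j(GL_n^j)$ represents these classes for all $\ell$. Fix the sign, independently of $n$, so that on $GL_1$ it is cohomologous in each $W_\ell\Omega^j$ to $d\log[g_1]\cdots d\log[g_j]$.

*Conclusion.* The cochain $\operatorname{Res}N_j$ is an adelic cocycle on $GL_n$ with values in $W(k)$. For any normalized cochain $b\in W_\ell\Omega^j(GL_n^{j-1})$, the cocycle $\operatorname{Res}(\delta b)$ is an adelic coboundary, because $\operatorname{Res}b$ vanishes on all proper faces. So identities between universal classes give identities on integral adelic cycles in every $W_\ell(k)$, and hence in $W(k)$.

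Power sums of Chern roots are stable and additive, and $\operatorname{Sym}^2-\Lambda^2$ multiplies the $j$-th one by $2^j$. Thus $r_Y=\frac1{j!}\operatorname{Res}N_j$ defines an additive class of weight $j$ with coefficients in $W(k)\otimes\mathbb Q$. It satisfies $r_Y(\sigma_y)=[k(y):k]$. By $(\dagger)$, it equals $\rho_Y$.

In either characteristic, evaluating (5) on $z_E$ gives (6). Since $\mathbb Q$ embeds in $W(k)\otimes\mathbb Q$, the formula determines the integer $\chi(E)-n\chi(\mathcal O_X)$ exactly. ∎

## 8. Surfaces

Let $X$ be a smooth connected projective surface over any field. Note that [O2] indexes adeles by codimension, so its index $i$ is our $2-i$.

Choose a normalized set-theoretic section $s$ of Osipov's central extension, with $2$-cocycle $c_{012}$. Write his three splittings as $c_{01}\cdot s$, $c_{12}\cdot s$ and $(-c_{02})\cdot s$. Equations (2) say exactly that these are homomorphisms which agree on the three vertex groups. This holds by [O2, Prop. 3]. We obtain an adelic class $o$ with
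$$o(z_E)=\tilde g_{01}\,\tilde g_{12}\,\tilde g_{02}^{-1}=\tilde g_{20}\,\tilde g_{01}\,\tilde g_{21}^{-1},$$
where tildes denote the canonical lifts. By [O2, Prop. 4], the extension and its splittings take block sums to Baer sums. So $o$ is stable and additive.

The lattice $g_{21}A_{\{0,1\}}^n$ is that of $E$, embedded in $k(X)^n$ by $e_2^{-1}$. The elements $\tilde g_{20}\tilde g_{01}$ and $\tilde g_{21}$ are the lifts of $g_{21}$ given by Osipov's dimension theories $\mu$ and $\nu$. By [O2, Prop. 1], $\nu-\mu=\chi(E)-n\chi(\mathcal O_X)$. Hence $o(z_E)=-\varepsilon_X(z_E)$, and (C) gives $o=-\varepsilon_X$ on all cycles.

The transition matrices of $E$ in [O2] are, in our convention, those of $E^\vee$. So $f_E=f(z_E)$, where $f$ is the pullback of $o$ under $g\mapsto{}^tg^{-1}$.

**Corollary.** *Let $K=\sum n_CC$ be a canonical divisor, and put $\rho_K=\sum n_C\rho_C$. Over any field, and on every adelic cycle,*
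$$f=\varepsilon_X-2\rho_X=-\tfrac12\rho_K-\rho_X .$$

*Proof.* Equation (5) reads $\varepsilon_X=\rho_X-\frac12\rho_K$. By (C), inverse transposition multiplies $\rho_Y$ by $(-1)^{\dim Y}$. Since $o=-\varepsilon_X$, both equalities follow. ∎

Evaluating on $z_E$ gives (1).

**The cycles $z_E$ need not span $H(X)$.** Take $X=\mathbb P^2_{\mathbb Q}$, with affine coordinates $u,t$, and let $C=\{t=0\}$. Let $x,x',y$ be distinct rational points of $C$, with $y$ the origin. For an adelic unit $g$, put
$$a(g)=\operatorname{ord}_t g_{x,C}-\operatorname{ord}_t g_{x',C}.$$
This vanishes on $A_{\{0,1\}}^*$ and on $A_{\{1,2\}}^*$.

The series $h=t+1-e^u$ divides no nonzero polynomial in $\mathbb Q[[u,t]]$. So no positive power of $h$ is a unit of $\mathbb Q(X)\cdot\widehat{\mathcal O}_y$. Hence there is a homomorphism $b$ from the multiplicative group of the local field at $(y,C)$ to $\mathbb Q$ which vanishes on the image of $A_{\{0,2\}}^*$ and satisfies $b(h)=1$.

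Then $a(\det g_1)\,b(\det g_2)$ is an adelic cocycle. It vanishes on every $z_E$, since $a(\det g_{01})=0$. But it takes the value $1$ on the top cycle $[t|h]-[h|t]$, where $t$ is placed at $(x,C)$ and $h$ at $(y,C)$. So agreement on vector bundles does not imply equality of adelic classes, and additivity is needed in (C).
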